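\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp H\"older regularity for SPDEs arising from superprocesses in a rough random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the SPDE for a $d$-dimensional superprocess with Mytnik--Sturm branching, transported by a Gaussian environment with kernel $h$. Hu, Nualart and Xia proved that its density is H\"older continuous when $h\in H_2^3$ and the initial density is bounded. We assume only that $h\in L^2$ and that the initial measure is finite. We show that a density exists and has Gaussian moment bounds of all orders, and we bound its increments from above and from below by a modulus that depends only on $\dv h$. The density has a H\"older continuous version if and only if $\dv h\in H_2^{\beta-1}$ for some $\beta>0$. If the supremum $\alpha$ of these $\beta$ is less than one, the optimal exponents are $\alpha$ in space and $\alpha/2$ in time.
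\end{abstract}

\section{Introduction}
Let a family of particles move in $\R^d$, $d\ge1$, according to
\begin{equation}\label{particle}
d\xi_t=dB_t+\int_{\R^d}h(y-\xi_t)W(dt,dy).
\end{equation}
Each particle has its own Brownian motion $B$, while the $d$-dimensional space-time white noise $W$ and the matrix-valued kernel $h$ are common to all. Suppose that the particles branch by the mechanism of Mytnik \cite{My} and Sturm \cite{St}. Hu, Nualart and Xia \cite{HNX} showed that the high density limit solves
\begin{equation}\label{spde}
du_t(x)=Au_t(x)dt-\nabla_x\cdot\Big[u_t(x)\int_{\R^d}h(y-x)W(dt,dy)\Big]+u_t(x)V(dt,x).
\end{equation}
Here $A$ is the generator of \eqref{particle}, and $V$ is an independent noise, white in time, with bounded spatial covariance $\kappa$. Their main result \cite[Theorem 3.4]{HNX} assumes that $h\in H_2^3$ and that $u_0$ is bounded. It gives, for all $\beta<1$ and $p<\infty$,
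\begin{equation}\label{old}
\|u_t(y)-u_s(x)\|_{p}\le Cs^{-1/2}\big(|x-y|^\beta+|t-s|^{\beta/2}\big),\qquad 0<s<t\le T.
\end{equation}

Equation \eqref{spde} makes sense as soon as $h\in L^2$, which is the condition for the velocity field to have finite variance. In this paper we determine, within this whole class, when the solution is H\"older continuous and with which exponents. The answer is expressed through
\begin{equation}\label{omega}
\omega(\delta)=\Big(\int_{\R^d}\big(\delta^2\wedge|k|^{-2}\big)\,|k^*\hat h(k)|^2dk\Big)^{1/2},\qquad\delta>0.
\end{equation}
This function depends only on $\dv h=(\sum_i\partial_ih^{ij})_{j\le d}$, and it tends to $0$ with $\delta$ for every $h\in L^2$. We prove that the modulus of continuity of $u$ in $L^p(\Omega)$, for the parabolic distance, is of order $\omega(\delta)$ up to an error $O(\delta\sqrt{\log(1/\delta)})$. In particular the divergence-free part of $h$ has no effect on the exponents, however rough or large it is.

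We now describe the earlier work. The one-dimensional model with classical branching goes back to Wang \cite{Wa}. The H\"older continuity of its density was proved by Li, Wang, Xiong and Zhou \cite{LWXZ} and sharpened by Hu, Lu and Nualart \cite{HLN}, for $h\in H_2^2$. The papers \cite{HLN,HNX} use Malliavin calculus, which requires derivatives of $h$.

The closest general result is the $L^p$-theory of Krylov \cite{Kr}. If $\dv h\in L^2$, one can expand the divergence in \eqref{spde}, and that theory already yields the exponents in \eqref{old} for regular initial data. We do not claim this consequence as new. If $\dv h\notin L^2$, the expanded equation has a distributional coefficient. Related sufficient conditions for regularity are given by Du and Liu \cite{DL} and Agresti and Veraar \cite{AV} under H\"older assumptions on the coefficients, and by Agresti, Sauerbrey and Veraar \cite{ASV} for smooth transport noise.

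For $\kappa=0$, equation \eqref{spde} is the compressible Kraichnan model with molecular diffusion. Le Jan and Raimond \cite{LJR} constructed its measure-valued solutions for nonsmooth covariances. Dunlap and Gu \cite{DG} studied its density for smooth covariances. Drivas, Galeati and Pappalettera \cite{DGP} obtained sharp mean square Sobolev regularity for the transport equation with rough isotropic noise and no molecular diffusion. We are not aware of earlier pointwise moment bounds under the sole assumption $h\in L^2$, or of a necessary and sufficient condition for H\"older continuity, even when $\kappa=0$.

Section 2 formulates the equation, Section 3 states the results, and Section 4 proves uniqueness. Section 5 contains the main step, a Gaussian estimate for the conditional density of one particle and for its increments. We first obtain it in an integrated form, by splitting $h$ as in real interpolation. The stationarity and the independent increments of $W$ then make it pointwise without loss. Section 6 adds the branching through the convolution representation of \cite{LWXZ,HNX}. Section 7 proves the lower bounds. The appendix contains what we need from the $L^p$-theory.

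\section{The equation of the superprocess}
Repeated indices are summed. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $|\cdot|$ for Euclidean, Hilbert--Schmidt and Hilbert space norms. The Fourier transform is unitary, $^*$ is the conjugate transpose, and $H_p^n=(1-\Delta)^{-n/2}L^p(\R^d)$. The space $M_F(\R^d)$ of finite nonnegative measures carries the weak topology, and $\mu(\phi)=\int\phi\,d\mu$. The following hypothesis is in force throughout.

\medskip\noindent\textbf{[H]} $h\in L^2(\R^d;\R^d\otimes\R^d)$, and $\kappa(x,y)=\langle g(x),g(y)\rangle$ for a bounded Borel map $g$ from $\R^d$ to a separable Hilbert space $\mathcal H_V$.

\medskip
In the particle system, $g(x)$ is the value at $x$ of the random field that determines the offspring law, viewed as a square integrable random variable. Put $K=\sup|g|^2=\|\kappa\|_\infty$.

We regard $W$ and $V$ as independent cylindrical $(\F_t)$-Wiener processes on $\mathcal H_W=L^2(\R^d;\R^d)$ and $\mathcal H_V$, with $V(t,x)=\langle g(x),V_t\rangle$. Let $\sigma^i(x)=(h^{ij}(\cdot-x))_{j\le d}\in\mathcal H_W$. Then $\langle\sigma^i(x),\sigma^j(y)\rangle=\rho^{ij}(x-y)$, where
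\begin{equation}\label{rho}
\rho(x)=\int h(z-x)h(z)^*dz=\int e^{-ik\cdot x}\hat h(k)\hat h(k)^*dk .
\end{equation}
Set $a=I+\rho(0)$ and $A=\frac12a^{ij}\partial_{ij}$. With $b=1+\|h\|_{L^2}^2$ and $\theta=1-1/b<1$, we have
\begin{equation}\label{theta}
I\le a\le bI,\qquad \rho(0)\le\theta a .
\end{equation}
Let $G_t$ be the centered Gaussian density with covariance $ta$, and let $P_t$ be convolution with $G_t$.

\begin{definition}
A solution of \eqref{spde} with initial value $\mu\in M_F(\R^d)$ is a continuous adapted $M_F(\R^d)$-valued process $X$ such that, for every $\phi\in C_b^2(\R^d)$, almost surely for all $t\ge0$,
\begin{equation}\label{weak}
X_t(\phi)=\mu(\phi)+\int_0^tX_s(A\phi)ds+\int_0^t\langle X_s(\sigma^i\partial_i\phi),dW_s\rangle+\int_0^t\langle X_s(g\phi),dV_s\rangle .
\end{equation}
\end{definition}

This is the formulation of \cite{HNX}, except that a density is not presupposed. Taking $\phi=1$ and using Gronwall's lemma gives $\E\sup_{t\le T}X_t(1)^2<\infty$. As usual, \eqref{weak} extends to smooth time-dependent test functions that are bounded with their derivatives, with $\partial_s\phi+A\phi$ in place of $A\phi$. The choice $\phi_s=P_{t-s}\phi$ shows that $\E X_t$ has density $P_t\mu$.

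\section{Main results}
In the first two theorems $p\ge2$ and $T>0$ are arbitrary. The constants $C$ and $c>1$ depend only on $d,p,T,h,K$, and not on $\mu$.

\begin{theorem}\label{t1}
For every $\mu\in M_F(\R^d)$, equation \eqref{spde} has a pathwise unique solution $X$, and it is adapted to the filtration of $(W,V)$. There is a random field $\{u_t(x),t>0,x\in\R^d\}$, continuous in every $L^p(\Omega)$, such that $X_t(dx)=u_t(x)dx$ almost surely for each $t>0$. Moreover,
\begin{equation}\label{mom}
\|u_t(x)\|_p\le C\,P_{ct}\mu(x),\qquad 0<t\le T,\ x\in\R^d .
\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
Let $0<s\le t\le T$ and $x,y\in\R^d$, and suppose that $\delta=|x-y|+\sqrt{t-s}\in(0,\sqrt s\,]$. Then
\begin{equation}\label{inc}
\|u_t(y)-u_s(x)\|_p\le C\,P_{cs}\mu(x)\Big[\omega(\delta)+\frac{\delta}{\sqrt s}+\delta\sqrt{K\big(1+\log(s/\delta^2)\big)}\Big].
\end{equation}
\end{theorem}

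The next theorem shows that $\omega$ cannot be improved, for any kernel and at any point.

\begin{theorem}\label{t3}
There are $c_0>0$ and points $z_\delta$ with $|z_\delta|\le\delta$, depending only on $d$ and $h$, with the following properties. Let $\mu\ne0$, $t>0$ and $x\in\R^d$. Let $D_\delta$ denote either of the increments
\[
u_t(x+z_\delta)-u_t(x),\qquad u_{t+\delta^2}(x)-u_t(x).
\]
\begin{enumerate}[(i)]
\item There is $C'<\infty$ such that $\|D_\delta\|_2\ge c_0P_t\mu(x)\,\omega(\delta)-C'\delta$ for all $\delta\le1$.
\item $u_t(x)>0$ almost surely.
\item If $\delta_n\to0$ and $\omega(\delta_n)/\big(\delta_n\sqrt{\log(1/\delta_n)}\big)\to\infty$, then almost surely
\[
\limsup_{n\to\infty}\frac{|D_{\delta_n}|}{\omega(\delta_n)}\ge\frac{c_0}2\,u_t(x)>0 .
\]
\end{enumerate}
\end{theorem}

These estimates characterize H\"older continuity. Since $\dv h\in H_2^{-1}$, we may define
\[
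\alpha=\sup\{\beta\in[0,1]:\ \dv h\in H_2^{\beta-1}\}.
\]

\begin{theorem}\label{t4}
Let $\mu\neq0$.
\begin{enumerate}[(i)]
\item Let $0<\beta<1$ and $p\ge2$. An estimate
\[
\|u_t(y)-u_s(x)\|_p\le C\big(|x-y|^\beta+|t-s|^{\beta/2}\big)
\]
holds on each compact subset of $(0,\infty)\times\R^d$ if and only if $\omega(\delta)=O(\delta^\beta)$ as $\delta\to0$. If $\kappa=0$, it holds with $\beta=1$ if and only if $\dv h\in L^2$.
\item If $\alpha>0$, then $u$ has a version that is locally jointly H\"older continuous on $(0,\infty)\times\R^d$, of order $\beta$ in space and $\beta/2$ in time, for every $\beta<\alpha$.
\item If $\alpha<\beta<1$, then for every version of $u$ and every $t>0$, $x\in\R^d$, almost surely
\[
\limsup_{y\to x}\frac{|u_t(y)-u_t(x)|}{|y-x|^\beta}=\limsup_{\tau\downarrow0}\frac{|u_{t+\tau}(x)-u_t(x)|}{\tau^{\beta/2}}=\infty .
\]
\end{enumerate}
In particular, $u$ has a locally H\"older continuous version if and only if $\alpha>0$.
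\end{theorem}

\noindent\textbf{Remarks.} (a) Suppose that $\dv h\in L^2$ and that $\mu$ has a bounded density. This includes the setting of \cite{HNX}. Then $\omega(\delta)\le\delta\|\dv h\|_{L^2}$, and \eqref{mom} and \eqref{inc} improve \eqref{old} to
\[
\|u_t(y)-u_s(x)\|_p\le C\delta\big(s^{-1/2}+\sqrt{\log(e/\delta)}\big),\qquad\delta\le1 .
\]
The logarithmic factor is optimal for bounded $\kappa$, as we show at the end of Section 7.1.

(b) If $\hat h(k)=(1+|k|^2)^{-(d+2\gamma)/4}I$ with $0<\gamma<1$, then $\omega(\delta)\asymp\delta^\gamma$ and $\alpha=\gamma$. This remains true after adding any divergence-free kernel in $L^2$.

(c) When $\alpha=0$, we do not decide whether $u$ has a continuous version. We also do not treat the convergence of the particle system for rough $h$.

\section{Proof of uniqueness in Theorem \ref{t1}}
Let $X,X'$ be two solutions with the same initial value and the same noises. The signed measure $\nu_t=\E[(X_t-X'_t)^{\otimes2}]$ on $\R^{2d}$ has locally bounded total variation. Consider the two-particle generator
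\[
L=A_{x_1}+A_{x_2}+\rho^{ij}(x_1-x_2)\partial_{x_1^i}\partial_{x_2^j},
\]
and let $e_k(x)=e^{ik\cdot x}$ for $k=(k_1,k_2)\in\R^{2d}$. It\^o's product rule gives
\[
\nu_t(e_k)=\int_0^t\big[\nu_s(Le_k)+\nu_s(\kappa e_k)\big]ds .
\]
The operator $L$ is uniformly elliptic with bounded continuous coefficients. Hence its martingale problem is well posed \cite[Theorem 7.2.1]{SV}. Let $S_t$ be its transition function, and put $\tilde\nu_t=\nu_t-\int_0^t(\kappa\nu_s)S_{t-s}\,ds$. Since $S_te_k=e_k+\int_0^tS_rLe_k\,dr$, we obtain $\tilde\nu_t(e_k)=\int_0^t\tilde\nu_s(Le_k)ds$. With $\lambda=\frac12(k_1^*ak_1+k_2^*ak_2)$, this means
\[
\tilde\nu_t(e_k)=-\int_0^te^{-\lambda(t-s)}\,\tilde\nu_s\big(k_1^*\rho(x_1-x_2)k_2\,e_k\big)ds .
\]
Let $\Sigma=\sup_{t\le T,\,k}|\tilde\nu_t(e_k)|<\infty$. By \eqref{rho} and \eqref{theta},
\begin{align*}
\big|\tilde\nu_s\big(k_1^*\rho(x_1-x_2)k_2\,e_k\big)\big|&\le\Sigma\int|k_1^*\hat h(l)|\,|k_2^*\hat h(l)|\,dl\\
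&\le\frac\Sigma2\big(k_1^*\rho(0)k_1+k_2^*\rho(0)k_2\big)\le\theta\lambda\Sigma .
\end{align*}
Thus $\Sigma\le\theta\Sigma$, and $\tilde\nu=0$. Consequently
\begin{equation}\label{tv}
\|\nu_t\|_{TV}\le K\int_0^t\|\nu_s\|_{TV}\,ds .
\end{equation}
Gronwall's lemma gives $\nu=0$, and hence $X=X'$. \qed

\section{Moment estimates for the conditional density of one particle}
Fix $M>0$ and a nondecreasing function $m$ with $m(0+)=0$. Let $\mathscr H(M,m)$ be the set of kernels $h$ such that $\hat h$ has compact support and
\[
\|h\|_{L^2}\le M,\qquad\|h(\cdot+z)-h\|_{L^2}\le m(|z|)\quad\text{for all }z .
\]
For such a kernel, $\sigma$ is smooth with bounded derivatives, and
\begin{equation}\label{sigma}
|\sigma(x)|=\|h\|_{L^2},\qquad|\sigma(x)-\sigma(y)|\le m(|x-y|),\qquad|\partial_i\sigma^i(x)|=\|\dv h\|_{L^2}.
\end{equation}
In this section $h\in\mathscr H(M,m)$ and $p\ge2$. \emph{All constants depend only on $d,p,T,M,m$.} In particular they do not depend on any derivative of $h$. We use the spaces $\HH^n$, the norms $[\,\cdot\,]_{n,t}$ and $[\,\cdot\,]_n$, and the operators $\M_0,\M_1$ defined in the appendix.

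Adjoin an independent Brownian motion $B$ by taking a product space, and write $\E^B$ for the average over $B$ alone. Equation \eqref{particle} generates a stochastic flow $\xi_t^{r,z}$ with $\xi_r^{r,z}=z$; see \cite[Chapter 4]{Ku}. By L\'evy's theorem, $\xi^{r,z}$ is a Brownian motion with covariance $a$. Define random Markov kernels by $\Pi_{r,t}\phi(z)=\E^B\phi(\xi_t^{r,z})$. They have three standard properties:
\begin{enumerate}[(a)]
\item $\Pi_{r,t}$ depends only on the increments of $W$ on $[r,t]$;
\item $\Pi_{r,t}=\Pi_{r,s}\Pi_{s,t}$ for $r\le s\le t$;
\item their joint law is invariant under translations of time and space.
\end{enumerate}

By It\^o's formula, $\pi_t=\Pi_{0,t}(0,\cdot)$ solves $d\pi=A\pi\,dt-\langle\M_0\pi,dW\rangle$. We first check that it is smooth for $t>0$. As a probability measure it belongs to $\HH^{-d-1}$. If $\chi(t)$ is smooth and vanishes near $0$, then $\chi\pi$ solves \eqref{lin} with $\M=\M_0$, $f=\chi'\pi$ and $F=0$. By existence in $\HH^{n+2}$ and uniqueness in $\HH^n$ (Theorem \ref{krylov}), induction gives $\chi\pi\in\HH^n$ for all $n$ and all such $\chi$. This works on any time interval. The equation and Sobolev embedding now show that $\pi_t$ has a smooth density $q_t(x)$, which is continuous in $(t,x)\in(0,\infty)\times\R^d$ with values in $L^p(\Omega)$.

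We write $q(r,z;t,x)$ for the density of $\Pi_{r,t}(z,\cdot)$. A jointly measurable version is obtained as the lower limit of a sequence of mollifications in $x$.

\begin{lemma}\label{local}
Let $Q(x_0)=[\frac13,\frac23]\times B(x_0,1)$. Let $\tau\ge0$ and $z\in\R^d$ satisfy $\delta=|z|+\sqrt\tau\in(0,1]$, and put $\mathsf Dv_t(x)=v_{t+\tau}(x+z)-v_t(x)$. Then
\begin{align}
\|q\|_{L^p(\Omega\times Q(x_0))}&\le Ce^{-|x_0|^2/C},\label{loc1}\\
\|\mathsf Dq\|_{L^p(\Omega\times Q(x_0))}&\le C\big(\delta+\omega(\delta)\big)e^{-|x_0|^2/C}.\label{loc2}
\end{align}
\end{lemma}

\begin{proof}
Put $Q_j=[\frac1{j+1},3]\times B(x_0,j)$. If $\eta$ is smooth on $[0,3]\times\R^d$ and vanishes outside $Q_4$, then $v=\eta q$ solves \eqref{lin} with $\M=\M_0$ and
\begin{equation}\label{data}
f=q(\partial_t\eta+A\eta)-a^{ij}\partial_i(q\,\partial_j\eta),\qquad F=q\,\sigma^i\partial_i\eta .
\end{equation}
The cutoffs below are translates of fixed functions.

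\textbf{Step 1: the size of $q$.} Take $\eta=\zeta^{4d}$, where $\zeta$ is smooth and $\1_{Q_3}\le\zeta\le\1_{Q_4}$. With $\gamma=1/(2d)$, the derivatives of $\eta$ in \eqref{data} are bounded by $C\eta^{1-\gamma}$. Define $p_0\in(1,p)$ by $1/p_0=(1-\gamma)/p+\gamma$. Since $1/p_0-1/p<1/d$, we have $L^{p_0}\subset H_p^{-1}$. Hence, by H\"older's inequality,
\[
\|f_t\|_{H_p^{-2}}+\|F_t\|_{H_p^{-1}}\le C\|\eta_t^{1-\gamma}q_t\|_{L^{p_0}}\le C\|v_t\|_{L^p}^{1-\gamma}\,\pi_t(B(x_0,4))^\gamma .
\]
Lemma \ref{uniform} with $n=0$ gives
\[
[v]_0^p\le C[v]_0^{p(1-\gamma)}\Big(\E\int_0^3\pi_t(B(x_0,4))^pdt\Big)^\gamma .
\]
We already know that $[v]_0<\infty$. Moreover, for $t\le3$,
\[
\E\,\pi_t(B(x_0,4))^p\le\PP(|\xi_t^{0,0}-x_0|<4)\le Ce^{-|x_0|^2/C}.
\]
Therefore
\begin{equation}\label{N}
\mathcal N:=\|q\|_{L^p(\Omega\times Q_3)}\le Ce^{-|x_0|^2/C},
\end{equation}
which contains \eqref{loc1}.

\textbf{Step 2: splitting the kernel.} Now take $\1_{Q_2}\le\eta\le\1_{Q_3}$. For $v=\eta q$ and the data \eqref{data} we have $[v]_0+[f]_{-1}+[F]_0\le C\mathcal N$. Write $h=h'+h''$, where
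\[
\widehat{h''}(k)=\1_{\{|k|>1/\delta\}}\frac{kk^*}{|k|^2}\hat h(k).
\]
Both kernels are real. Since $|\widehat{h'}|\le|\hat h|$, we have $h'\in\mathscr H(M,m)$. By \eqref{omega},
\begin{equation}\label{split}
\|h''\|_{L^2}^2+\delta^2\|\dv h'\|_{L^2}^2=\omega(\delta)^2 .
\end{equation}
We mark with primes the objects built from $h'$ and $h''$. By Theorem \ref{krylov} there is $v'\in\HH^1$ with $v'_0=0$ and
\[
dv'=f'dt+\langle F',dW\rangle,\qquad f'=A'v'+f,\quad F'=F-\M_0'v' .
\]
Lemma \ref{uniform} with $n=0$ gives $[v']_0\le C\mathcal N$. Next, $F'=(F-v'\partial_i\sigma'^i)-\M_1'v'$. Hence \eqref{sigma} and Lemma \ref{uniform} with $n=1$ give
\begin{equation}\label{vprime}
[v']_1+[f']_{-1}+[F']_0\le C\big(1+\|\dv h'\|_{L^2}\big)\mathcal N .
\end{equation}
The difference $w=v-v'$ satisfies
\[
dw=\big(A'w+(A-A')v\big)dt-\big\langle\partial_i(\sigma''^iv)+\M_0'w,dW\big\rangle .
\]
We have $|a-a'|\le2M\|h''\|_{L^2}$ and $|\sigma''|=\|h''\|_{L^2}$. A further use of Lemma \ref{uniform} with $n=0$ therefore yields
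\begin{equation}\label{w}
[w]_0\le C\|h''\|_{L^2}\,\mathcal N .
\end{equation}

\textbf{Step 3: increments.} Let $\varphi_\delta$ be a spatial mollifier of scale $\delta$. Translating $v'$ by $z$, or replacing it by $\varphi_\delta*v'$, changes it by at most $C\delta[v']_1$ in $\HH^0$. Furthermore,
\[
\varphi_\delta*(v'_{t+\tau}-v'_t)=\int_t^{t+\tau}\varphi_\delta*f'_s\,ds+\int_t^{t+\tau}\langle\varphi_\delta*F'_s,dW_s\rangle .
\]
By the Minkowski and Burkholder--Davis--Gundy inequalities, the norm $[\,\cdot\,]_{0,1}$ of the right side is at most $C\tau\delta^{-1}[f']_{-1}+C\sqrt\tau[F']_0$. Since $\tau\le\delta^2$, \eqref{split}--\eqref{w} imply
\[
[\mathsf Dv]_{0,1}\le C\big(\delta+\delta\|\dv h'\|_{L^2}+\|h''\|_{L^2}\big)\mathcal N\le C\big(\delta+\omega(\delta)\big)\mathcal N .
\]
On $Q(x_0)$ we have $\mathsf Dv=\mathsf Dq$. Thus \eqref{loc2} follows from \eqref{N}.
\end{proof}

A Sobolev embedding would turn Lemma \ref{local} into a pointwise estimate only at the cost of a power of $\delta$. Properties (a)--(c) avoid this loss.

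\begin{proposition}\label{kernel}
Let $0\le r<s\le t\le T$ and $x,y,z\in\R^d$. Then
\begin{equation}\label{k1}
\|q(r,z;s,x)\|_p\le CG_{c(s-r)}(x-z).
\end{equation}
If $\delta=|x-y|+\sqrt{t-s}\in(0,\sqrt{s-r}\,]$, then
\begin{equation}\label{k2}
\|q(r,z;t,y)-q(r,z;s,x)\|_p\le C\Big(\frac\delta{\sqrt{s-r}}+\omega(\delta)\Big)G_{c(s-r)}(x-z).
\end{equation}
\end{proposition}

\begin{proof}
By (c) we may take $r=0$ and $z=0$. Suppose first that $s=1$, and let $\mathsf D$ be as in Lemma \ref{local}. For $0<\ell<1$, property (b) gives, almost surely for almost every $x$,
\[
\mathsf Dq_1(x)=\int q_\ell(w)\,\mathsf Dq(\ell,w;1,x)\,dw ,
\]
where $\mathsf D$ acts on the last two variables. The two factors are independent by (a). Put $\Phi_\ell(w)=\|q_\ell(w)\|_p$ and $\Psi_\ell(w)=\|\mathsf Dq_\ell(w)\|_p$. Minkowski's inequality and (c) give $\Psi_1\le\Phi_\ell*\Psi_{1-\ell}$ almost everywhere. Average over $\ell\in[\frac13,\frac23]$ and apply H\"older's inequality, recalling that $p\ge2$. For almost every $x$ we get
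\begin{align*}
\Psi_1(x)&\le C\int_{\R^d}\Big(\iint_{Q(x_0)}\Phi_\ell(w)\Psi_{1-\ell}(x-w)\,dw\,d\ell\Big)dx_0\\
&\le C\int_{\R^d}\|\Phi\|_{L^p(Q(x_0))}\|\Psi\|_{L^p(Q(x-x_0))}\,dx_0
\le C\big(\delta+\omega(\delta)\big)G_c(x).
\end{align*}
The last step is Lemma \ref{local}. By continuity the bound holds for every $x$. This proves \eqref{k2} for $s=1$. The same argument without $\mathsf D$ proves \eqref{k1} for $s=1$.

For general $s$, let $\lambda=\sqrt s$ and $h_\lambda=\lambda^{d/2}h(\lambda\,\cdot)$. By Brownian scaling, the field $\lambda^dq_{\lambda^2t}(\lambda x)$ has the law of the field $q$ built from $h_\lambda$. This kernel belongs to $\mathscr H(M,m(\sqrt T\,\cdot))$, it has the same matrix $a$, and its modulus \eqref{omega} is $\omega(\lambda\,\cdot)$. The case $s=1$, applied to $h_\lambda$ and $\delta/\lambda$, completes the proof.
\end{proof}

\section{The convolution representation and the proof of Theorems \ref{t1} and \ref{t2}}
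\subsection{Smooth kernels}
\begin{proposition}\label{smooth}
For $h\in\mathscr H(M,m)$, Theorems \ref{t1} and \ref{t2} hold with constants that depend only on $d,p,T,M,m,K$.
\end{proposition}

\begin{proof}
\textbf{Step 1: a solution.} We use weighted particles, as in Kurtz and Xiong \cite{KX}. Let $\mathcal E^z>0$ solve $\mathcal E^z_t=1+\int_0^t\mathcal E_r^z\langle g(\xi_r^{0,z}),dV_r\rangle$, and set
\[
X_t(\phi)=\int\E^B\big[\phi(\xi_t^{0,z})\mathcal E_t^z\big]\mu(dz).
\]
Since $\sup_z\E\sup_{t\le T}(\mathcal E_t^z)^2<\infty$, the process $X$ is continuous. Apply It\^o's formula to $\phi(\xi_t^{0,z})\mathcal E_t^z$. The average $\E^B$ removes the $dB$ integral and commutes with the other integrals, so $X$ satisfies \eqref{weak}.

In the rest of the proof, integrals with respect to $V$ are taken in its own filtration, enlarged at time $0$ by the whole paths of $B$ and $W$. This is allowed by independence. Insert the equation for $\mathcal E^z$ into the definition of $X$, move $\phi(\xi_t^{0,z})$ inside the integral, and average first over the increments of $B$ after time $r$. We obtain
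\begin{equation}\label{convX}
X_t(\phi)=\mu(\Pi_{0,t}\phi)+\int_0^t\langle X_r(g\,\Pi_{r,t}\phi),dV_r\rangle .
\end{equation}

\textbf{Step 2: its density.} Following \cite{LWXZ,HNX}, consider
\begin{equation}\label{conv}
u_t(x)=\int q(0,z;t,x)\mu(dz)+\int_0^t\Big\langle\int q(r,z;t,x)u_r(z)g(z)dz,dV_r\Big\rangle .
\end{equation}
Let $u^{(0)}$ be the first term, and let $u^{(n+1)}$ be the second term with $u^{(n)}$ in place of $u$. We choose jointly measurable versions. The variable $u_r^{(n)}(z)$ depends only on the noises up to time $r$, so it is independent of $q(r,z;t,x)$. By \eqref{k1} and the Burkholder--Davis--Gundy and Minkowski inequalities, $\|u_t^{(0)}(x)\|_p\le CP_{ct}\mu(x)$ and
\[
\|u_t^{(n+1)}(x)\|_p^2\le CK\int_0^t\Big(\int G_{c(t-r)}(x-z)\|u_r^{(n)}(z)\|_p\,dz\Big)^2dr .
\]
The semigroup property gives
\[
\|u_t^{(n)}(x)\|_p\le C\,\frac{(CKt)^{n/2}}{\sqrt{n!}}\,P_{ct}\mu(x).
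\]
Hence $u=\sum_nu^{(n)}$ solves \eqref{conv} and satisfies \eqref{mom}. In particular $\|\int|u_t(x)|dx\|_2\le C\mu(1)$.

By the stochastic Fubini theorem, the signed measure $u_t(x)dx$ also satisfies \eqref{convX}. It\^o's isometry and (a) show that $\nu_t=\E[(X_t-u_t\,dx)^{\otimes2}]$ satisfies
\[
\nu_t=\int_0^t(\kappa\nu_r)\,\E[\Pi_{r,t}\otimes\Pi_{r,t}]\,dr .
\]
This implies \eqref{tv}, so $X_t=u_t\,dx$ almost surely.

\textbf{Step 3: increments.} Subtract the equations \eqref{conv} at $(t,y)$ and at $(s,x)$. By \eqref{k2}, the first terms contribute at most $C(\delta/\sqrt s+\omega(\delta))P_{cs}\mu(x)$ to the $L^p$ norm.

Split the stochastic integrals at $r_0=s-\delta^2$. By \eqref{k2}, \eqref{mom} and independence, the squared norm of their difference over $[0,r_0]$ is at most
\[
CK\big(P_{cs}\mu(x)\big)^2\int_0^{r_0}\Big(\frac{\delta^2}{s-r}+\omega(\delta)^2\Big)dr
\le CK\big(P_{cs}\mu(x)\big)^2\Big(\delta^2\log\frac s{\delta^2}+T\omega(\delta)^2\Big).
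\]
The intervals $[r_0,s]$ and $[r_0,t]$ have length at most $2\delta^2$. By \eqref{k1}, the integrals over them have total norm at most $C\sqrt K\delta\,(P_{cs}\mu(x)+P_{ct}\mu(y))$. Finally, $s\le t\le2s$ and $|x-y|\le\sqrt s$ imply
\[
P_{cs}\mu(x)+P_{ct}\mu(y)\le CP_{4cs}\mu(x).
\]
Replacing $c$ by $4c$ gives \eqref{inc}, and with it the continuity of $u$ in $L^p(\Omega)$.
\end{proof}

\subsection{Square integrable kernels}
\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Uniqueness was proved in Section 4. For existence, define $h_N$ by $\hat h_N=\hat h\1_{\{|k|\le N\}}$. All these kernels lie in $\mathscr H(M,m)$ for
\[
M=1+\|h\|_{L^2},\qquad m(r)=\sup_{|z|\le r}\|h(\cdot+z)-h\|_{L^2}.
\]
Their moduli \eqref{omega} are at most $\omega$. Since $I\le a_N\le a$, their Gaussian kernels are at most $b^{d/2}G_t$. Thus the densities $u^N$ of Proposition \ref{smooth} satisfy \eqref{mom} and \eqref{inc} with right sides that do not depend on $N$.

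The maps $(t,x)\mapsto u_t^N(x)\in L^2(\Omega)$ are therefore locally bounded and equicontinuous. By a diagonal argument, a subsequence converges weakly in $L^2(\Omega)$ at every $(t,x)$ with $t>0$. The limit $u$ is nonnegative and adapted to $(W,V)$. It satisfies \eqref{mom} and \eqref{inc} by weak lower semicontinuity of the norms. Choose a predictable version, and put $X_t=u_t\,dx$ for $t>0$ and $X_0=\mu$.

We have $a_N\to a$ and $\sup_x|\sigma_N(x)-\sigma(x)|=\|h_N-h\|_{L^2}\to0$. By \eqref{mom} and dominated convergence, $X_t^N(\phi)$ converges weakly in $L^2(\Omega)$, and the three integrands in \eqref{weak} converge weakly in $L^2(\Omega\times[0,T])$, to the corresponding expressions for $X$. Lebesgue and It\^o integrals are bounded linear maps, hence weakly continuous. So \eqref{weak} holds almost surely for each $t$ and $\phi$.

It remains to find a continuous modification. The right side of \eqref{weak} is continuous in $t$. Using a countable uniformly dense family of test functions in $\R+C_c^\infty$, we extend $(X_t)_{t\in\mathbb Q_+}$ to a continuous path of measures on the one-point compactification of $\R^d$. Let $\phi\ge0$ be smooth, equal to $0$ near the origin and to $1$ outside a ball. By \eqref{weak}, Doob's inequality and dominated convergence,
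\[
\lim_{R\to\infty}\E\sup_{t\le T}X_t\big(\phi(\cdot/R)\big)^2=0 .
\]
Hence the point at infinity is never charged, and the extension is the required modification.
\end{proof}

\section{Proof of Theorems \ref{t3} and \ref{t4}}
\subsection{The mean square lower bound}
Apply \eqref{weak} with $\phi_s=G_{t-s+\varepsilon}(\cdot-x)$ and let $\varepsilon\to0$. The left side tends to $u_t(x)$ in $L^2(\Omega)$. By It\^o's isometry the two stochastic integrands are then Cauchy in $L^2$, and they converge pointwise for $s<t$. Writing $\bar u_t=P_t\mu$, we obtain
\begin{equation}\label{mild}
\begin{split}
u_t(x)=\bar u_t(x)&+\int_0^t\big\langle X_s\big(\sigma^i\partial_iG_{t-s}(\cdot-x)\big),dW_s\big\rangle\\
&+\int_0^t\big\langle X_s\big(gG_{t-s}(\cdot-x)\big),dV_s\big\rangle .
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t3} (i)]
In this proof $C'$ and the $O(\cdot)$ terms may depend on $t$ and $\mu$. Note that $\bar u$ and all its derivatives are bounded on $[t/2,\infty)\times\R^d$. The mean of the first integrand in \eqref{mild} at $s=t-r$ is
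\[
J_{r,t}(x)=\int\partial_iG_r(y-x)\sigma^i(y)\bar u_{t-r}(y)dy=\bar u_t(x)Z_r(x)+R_{r,t}(x),
\]
where
\begin{align*}
Z_r(x)&=\int\partial_iG_r(y-x)\sigma^i(y)dy,\\
R_{r,t}(x)&=\int\partial_iG_r(y-x)\sigma^i(y)\big(\bar u_{t-r}(y)-\bar u_t(x)\big)dy .
\end{align*}
As an element of $\mathcal H_W$, $Z_r(x)$ has Fourier transform $ie^{-ik\cdot x}e^{-rk^*ak/2}\,k^*\hat h(k)$. In particular $\int_0^\infty|Z_r(x)|^2dr\le\|h\|_{L^2}^2$.

\textbf{Time increments.} Let $\tau=\delta^2$. By It\^o's isometry on $[t,t+\tau]$ and Jensen's inequality,
\[
\|D_\delta\|_2^2\ge\int_0^\tau|J_{r,t+\tau}(x)|^2dr .
\]
For $r\le\tau$ we have $|R_{r,t+\tau}(x)|\le C'\int|\nabla G_r(y)|(|y|+r)dy\le C'$. Also $\bar u_{t+\tau}(x)=\bar u_t(x)+O(\tau)$. The assertion follows from the triangle inequality and
\[
\int_0^\tau|Z_r(x)|^2dr=\int\frac{1-e^{-\tau k^*ak}}{k^*ak}|k^*\hat h(k)|^2dk\ge\frac{\omega(\delta)^2}{2b}.
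\]

\textbf{Space increments.} We have
\[
\Delta(z)^2:=\int_0^\infty|Z_r(x+z)-Z_r(x)|^2dr=\int|e^{ik\cdot z}-1|^2\frac{|k^*\hat h(k)|^2}{k^*ak}dk .
\]
The average of $|e^{ik\cdot z}-1|^2$ over $|z|\le\delta$ is at least $c_d(1\wedge\delta^2|k|^2)$, with $c_d>0$. So we can choose $z_\delta$ with $|z_\delta|\le\delta$ and $\Delta(z_\delta)^2\ge c_d\,\omega(\delta)^2/b$. The part $r>t/2$ of the integral defining $\Delta(z)^2$ is at most $C'|z|^2$. As before,
\[
\|u_t(x+z)-u_t(x)\|_2^2\ge\int_0^{t/2}|J_{r,t}(x+z)-J_{r,t}(x)|^2dr .
\]
Since $\bar u_t$ is Lipschitz, it now suffices to prove that
\begin{equation}\label{R}
\sup_x\int_0^{t/2}|\nabla R_{r,t}(x)|^2dr<\infty .
\end{equation}
Differentiate $R_{r,t}$ and use $\bar u_{t-r}(x+y)-\bar u_t(x)=y_j\partial_j\bar u_t(x)+O(|y|^2+r)$. This gives
\[
\partial_lR_{r,t}(x)=-\partial_j\bar u_t(x)\int y_j\partial_{il}G_r(y)\sigma^i(x+y)dy-\partial_l\bar u_t(x)Z_r(x)+O(1).
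\]
Each kernel $y_j\partial_{il}G_r(y)$ equals $r^{-(d+1)/2}\psi(y/\sqrt r)$ for an odd Schwartz function $\psi$. Since $\hat\psi(0)=0$, we have $\sup_k\int_0^\infty|\hat\psi(\sqrt rk)|^2r^{-1}dr<\infty$. By Plancherel's theorem, the integral in the last display has norm at most $C'\|h\|_{L^2}$ in $L^2(dr;\mathcal H_W)$. This proves \eqref{R}. Thus (i) holds with $c_0^2=(c_d\wedge\frac12)/b$.
\end{proof}

\noindent\textbf{The logarithm in \eqref{inc} is needed.} Take $h=0$, $\mu\ne0$ and $g(x)=\operatorname{sgn}(x_1)\1_{\{|x|\le1\}}$. For $r\le t/2$ we have $g(y)\bar u_{t-r}(y)=\bar u_t(0)\operatorname{sgn}(y_1)+O(|y|+r)$. If also $0\le\ell\le\delta\le\sqrt r$, and $\mathbf e$ is the first coordinate vector, it follows that
\[
\partial_1P_r(g\bar u_{t-r})(\ell\mathbf e)=2\bar u_t(0)(2\pi r)^{-1/2}e^{-\ell^2/(2r)}+O(1).
\]
Apply the isometry and Jensen's inequality to the last integral in \eqref{mild}, over $\delta^2\le t-s\le t/2$. For small $\delta$ this gives $\|u_t(\delta\mathbf e)-u_t(0)\|_2\ge c'\delta\sqrt{\log(1/\delta)}$, with $c'>0$.

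\subsection{The almost sure lower bound}
Since $X$ is a functional of the noises, we may work on their canonical space with its completed filtration. Then $\F_{t-}=\F_t=\F_{t+}$. Under a regular conditional law given the noises up to time $s$, the process $X_{s+\cdot}$ solves \eqref{weak} with initial value $X_s$ and the shifted noises. By uniqueness, Theorems \ref{t1}, \ref{t2} and \ref{t3} (i) apply to it. Its density at $(t-s,x)$ is $u_t(x)$, because both are limits in probability of $P_\varepsilon X_t(x)$.

Fix $(t,x)$. Choose $C$ and $c>1$ for which \eqref{mom} and \eqref{inc} hold with $p=4$ and $T=t+1$. For $s<t$ put
\[
Y_s=P_{t-s}X_s(x)=\E[u_t(x)|\F_s],\qquad U_s=P_{c(t-s)}X_s(x).
\]
By \eqref{mom} and the $L^2$-continuity of $u$,
\begin{equation}\label{YU}
Y_s\to u_t(x)\quad\text{and}\quad U_s\to u_t(x)\quad\text{in }L^2(\Omega)\text{ as }s\uparrow t .
\end{equation}
Let $\tau_n=2^{-n}t$ and $s_n=t-\tau_n$. The next lemma is a logarithmic estimate in the spirit of Nash's lower bound for heat kernels.

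\begin{lemma}\label{log}
If $\mu\ne0$, then $\sup_{n\ge1}n^{-1}\E\log^-U_{s_n}<\infty$. In particular, $U_{s_n}>0$ almost surely.
\end{lemma}

\begin{proof}
For $0\le r\le s_n$ let $\phi_r=G_{s_n-r+bc\tau_n}(\cdot-x)^b$ and $N_r=X_r(\phi_r)$. Direct differentiation gives
\[
\partial_r\phi+A\phi=\frac\theta2\,\frac{\nabla\phi^*a\nabla\phi}{\phi}.
\]
Thus $N$ has drift $\Theta_r=\frac\theta2X_r(\nabla\phi_r^*a\nabla\phi_r/\phi_r)\ge0$. By \eqref{theta}, $|\sigma^i\partial_i\phi|^2\le\theta\nabla\phi^*a\nabla\phi$. The Cauchy--Schwarz inequality then gives
\[
d\langle N\rangle_r\le(2N_r\Theta_r+KN_r^2)dr .
\]
By It\^o's formula, the drift of $\log(N_r+\varepsilon)$ is at least $-K/2$. Taking expectations and letting $\varepsilon\downarrow0$, we find $\E\log N_{s_n}\ge\log N_0-Kt/2$.

Now $N_0$ is bounded below uniformly in $n$, because $t\le s_n+bc\tau_n\le bct$. Also, $N_{s_n}$ is a constant multiple of $\tau_n^{-d(b-1)/2}U_{s_n}$. Hence $\E\log U_{s_n}\ge-C'n$. Finally, $\E\log^+U_{s_n}\le\E U_{s_n}=P_{s_n+c\tau_n}\mu(x)$ is bounded.
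\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} (ii)]
Let $\Omega_0=\{u_t(x)=0\}$. The conditional form of \eqref{mom} and the Cauchy--Schwarz inequality give
\[
(Y_{s_n}/U_{s_n})^2\le C^2\,\PP(\Omega_0^c|\F_{s_n}).
\]
By L\'evy's zero-one law, $Y_{s_n}/U_{s_n}\to0$ almost surely on $\Omega_0$.

Put $\gamma=1/(1+c)$. The function $G_{(1+c)\tau/2}$ is a multiple of $G_\tau^\gamma G_{c\tau}^{1-\gamma}$, with a constant that does not depend on $\tau$. By H\"older's inequality,
\[
\varepsilon_n:=\frac{\E[U_{s_{n+1}}|\F_{s_n}]}{U_{s_n}}=\frac{P_{(1+c)\tau_n/2}X_{s_n}(x)}{U_{s_n}}\le C'\Big(\frac{Y_{s_n}}{U_{s_n}}\Big)^\gamma .
\]
So $\varepsilon_n\to0$ on $\Omega_0$. The sequence $U_{s_n}/\prod_{j<n}\varepsilon_j$ is a positive martingale, and is therefore almost surely bounded. It follows that $n^{-1}\log^-U_{s_n}\to\infty$ almost surely on $\Omega_0$. Lemma \ref{log} and Fatou's lemma force $\PP(\Omega_0)=0$.
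\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} (iii)]
Put $\Lambda_n=|D_{\delta_n}|/\omega(\delta_n)$ and $\Lambda=\limsup_n\Lambda_n$. For both kinds of increment, $\Lambda$ is measurable for $\F_{t+}=\F_{t-}$. Fix $s=s_j$. The conditional forms of part (i) and of \eqref{inc}, together with the assumption on $\delta_n$, give almost surely
\[
\liminf_n\E[\Lambda_n^2|\F_s]\ge(c_0Y_s)^2,\qquad\limsup_n\E[\Lambda_n^4|\F_s]\le(CU_s)^4 .
\]
Apply the conditional Paley--Zygmund inequality to the events $\{\Lambda_n^2\ge\frac14\E[\Lambda_n^2|\F_s]\}$. If infinitely many of them occur, then $\Lambda\ge c_0Y_s/2$. The reverse Fatou lemma therefore yields
\begin{equation}\label{PZ}
\PP\big(\Lambda\ge c_0Y_s/2\,\big|\,\F_s\big)\ge\frac9{16}\Big(\frac{c_0Y_s}{CU_s}\Big)^4 .
\end{equation}

Let $\Omega_1=\{\Lambda<c_0u_t(x)/2\}\in\F_{t-}$, and integrate \eqref{PZ} over $\Omega_1$. The integral of the left side is at most
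\[
\E\big|\PP(\Omega_1|\F_s)-\1_{\Omega_1}\big|+\PP\big(\Omega_1\cap\{\Lambda\ge c_0Y_s/2\}\big).
\]
This tends to $0$ as $j\to\infty$, by martingale convergence and \eqref{YU}. On the other hand, $Y_s/U_s\to1$ in probability, by \eqref{YU} and part (ii). So the integral of the right side has lower limit at least $\frac9{16}(c_0/C)^4\PP(\Omega_1)$. Hence $\PP(\Omega_1)=0$.
\end{proof}

\subsection{H\"older exponents}
\begin{proof}[Proof of Theorem \ref{t4}]
In (i), sufficiency follows from \eqref{mom} and \eqref{inc}. Necessity follows from Theorem \ref{t3} (i), since $P_t\mu>0$. For the case $\beta=1$, note that $\omega(\delta)/\delta$ increases to $\|\dv h\|_{L^2}\in[0,\infty]$ as $\delta\downarrow0$.

Next we relate $\omega$ to $\alpha$. For $\delta\le1$ and $0\le\beta\le1$,
\[
\delta^2\wedge|k|^{-2}\le\delta^{2\beta}(1\vee|k|)^{2\beta-2}.
\]
Thus $\omega(\delta)=O(\delta^\beta)$ for every $\beta<\alpha$. Part (ii) follows from (i) and Kolmogorov's criterion, because $p$ is arbitrary.

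Conversely, $\int_{|k|>2^j}|k|^{-2}|k^*\hat h(k)|^2dk\le\omega(2^{-j})^2$. Summing over dyadic shells, we see that $\omega(\delta)=O(\delta^\beta)$ implies $\dv h\in H_2^{\beta'-1}$ for all $\beta'<\beta$. So if $\alpha<\beta<1$, there are $\delta_n\to0$ with $\omega(\delta_n)/\delta_n^\beta\to\infty$. Theorem \ref{t3} (iii) applies to this sequence. Its conclusion involves only countably many points, so it holds for every version of $u$. This proves (iii).
\end{proof}

\appendix
\section{Linear SPDEs in $L^p$ spaces}
Let $p\ge2$ and $h\in\mathscr H(M,m)$. For an integer $n$ and a predictable process $v$ with values in $H_p^n$, scalar or Hilbert-valued, put
\[
[v]_{n,t}^p=\E\int_0^t\|v_s\|_{H_p^n}^pds,\qquad[v]_n=[v]_{n,3}.
\]
Let $\HH^n$ be the space of such processes with $[v]_n<\infty$. The horizon $3$ can be replaced by any other. We consider, in the sense of distributions,
\begin{equation}\label{lin}
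dv=(Av+f)dt+\langle F-\M v,dW\rangle,\qquad v_0=0,
\end{equation}
where $\M$ is one of the operators
\[
\M_0v=\partial_i(\sigma^iv),\qquad\M_1v=\sigma^i\partial_iv,\qquad\M^yv=\sigma^i(y)\partial_iv\quad(y\in\R^d\text{ fixed}).
\]
The coefficients are smooth and bounded with their derivatives. The equation is stochastically parabolic because $a-\rho(0)=I$. The following is thus a special case of \cite[Theorems 4.10 and 5.1]{Kr}.

\begin{theorem}[Krylov]\label{krylov}
For each of these operators, each $n\in\mathbb Z$, and all $f\in\HH^{n-2}$, $F\in\HH^{n-1}$, equation \eqref{lin} has a unique solution in $\HH^n$. If $\M=\M^y$, then
\begin{equation}\label{maxreg}
[v]_{n,t}\le C\big([f]_{n-2,t}+[F]_{n-1,t}\big),\qquad t\le3,
\end{equation}
where $C$ depends only on $d,n,p,M$.
\end{theorem}

We need \eqref{maxreg} for variable coefficients, with a constant that involves no derivative of $\sigma$. For $n=1$ this is contained in \cite{Kr}. The classical method of freezing coefficients covers both cases that we use.

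\begin{lemma}\label{uniform}
Let $n\in\{0,1\}$ and $\M=\M_n$. Then the solution $v\in\HH^n$ of \eqref{lin} satisfies \eqref{maxreg}, with $C$ depending only on $d,p,M,m$.
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(B(0,r))$ with $\|\zeta\|_{L^p}=1$, and put $\zeta_y=\zeta(\cdot-y)$. Then $\zeta_yv$ solves \eqref{lin} with operator $\M^y$ and data
\begin{align*}
f_y&=\zeta_yf+vA\zeta_y-a^{ij}\partial_i(v\,\partial_j\zeta_y),\\
F_y&=\zeta_yF+v\sigma^i\partial_i\zeta_y-(\M_n-\M^y)(\zeta_yv).
\end{align*}
The term $(\M_n-\M^y)(\zeta_yv)$ equals $\partial_i((\sigma^i-\sigma^i(y))\zeta_yv)$ if $n=0$, and $(\sigma^i-\sigma^i(y))\partial_i(\zeta_yv)$ if $n=1$. In both cases its norm $[\,\cdot\,]_{n-1,t}$ is at most $C(d,p)\,m(r)[\zeta_yv]_{n,t}$. Fix $r$ so small that this term is absorbed by the left side of \eqref{maxreg} for $\zeta_yv$.

For $\psi\in C_c^\infty$ and integers $j\le0$,
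\[
\int\|\psi(\cdot-y)w\|_{H_p^j}^pdy\le C_\psi\|w\|_{H_p^j}^p .
\]
To see this, write $w$ as a sum of derivatives of order at most $|j|$ of $L^p$ functions, and use the Leibniz rule and Fubini's theorem. We also have $\int\|\zeta_yw\|_{L^p}^pdy=\|w\|_{L^p}^p$ and $\zeta_y\nabla v=\nabla(\zeta_yv)-v\nabla\zeta_y$. Raise the estimate for $\zeta_yv$ to the power $p$ and integrate in $y$. With $\mathcal D_t=[f]_{n-2,t}+[F]_{n-1,t}$, we obtain
\[
[v]_{n,t}\le C\big(\mathcal D_t+[v]_{n-1,t}+[\sigma v]_{n-1,t}\big).
\]

If $n=1$, the last term is at most $M[v]_{0,t}$. If $n=0$, mollify $\sigma$ at scale $\ell$. The error is at most $m(\ell)$ uniformly, and the derivatives of the mollification are bounded in terms of $M$ and $\ell$. Hence
\[
[\sigma v]_{-1,t}\le Cm(\ell)[v]_{0,t}+C_\ell[v]_{-1,t}.
\]
Choose $\ell$ small, and then use the interpolation inequality $[v]_{n-1,t}\le\varepsilon[v]_{n,t}+C_\varepsilon[v]_{n-2,t}$. In both cases,
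\begin{equation}\label{last}
[v]_{n,t}^p\le C\big(\mathcal D_t^p+[v]_{n-2,t}^p\big).
\end{equation}
Finally, equation \eqref{lin}, the Burkholder--Davis--Gundy inequality and \eqref{last} give
\[
\E\|v_t\|_{H_p^{n-2}}^p\le C\big(\mathcal D_t^p+[v]_{n,t}^p\big)\le C\mathcal D_t^p+C\int_0^t\E\|v_s\|_{H_p^{n-2}}^pds .
\]
By Gronwall's lemma $[v]_{n-2,t}\le C\mathcal D_t$. Inserting this into \eqref{last} proves \eqref{maxreg}.
\end{proof}

\end{document}
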